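\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[Generalized Ornstein transformations]{An elementary proof that
generalized Ornstein transformations have singular spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of El Abdalaoui, Parreau and
Prikhod'ko that Ornstein's random rank one construction has almost surely
singular spectrum, whatever the distributions of the spacers. It needs no
moment inequality and no central limit theorem, it treats all distributions
alike, and it also applies in infinite measure.

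\medskip
\noindent\textsc{R\'esum\'e.} Nous donnons une preuve courte et
\'el\'ementaire du th\'eor\`eme d'El Abdalaoui, Parreau et Prikhod'ko sur la
singularit\'e presque s\^ure du spectre des transformations d'Ornstein
g\'en\'eralis\'ees.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns rank one transformations whose spacers are chosen at
random, with an arbitrary distribution $\xi_k$ at the $k$th stage. El
Abdalaoui, Parreau and Prikhod'ko \cite{EPP} proved that their spectrum is
almost surely singular. We prove this theorem again, in full generality,
from first principles.

The construction, with uniform $\xi_k$, goes back to Ornstein
\cite{Ornstein}, who used it to obtain mixing transformations of rank one.
Bourgain \cite{Bourgain} wrote the spectral type as a generalized Riesz
product $\prod|P_k|^2$ and established singularity in that case. The proof
in \cite{EPP} extends his method. It combines a local singularity criterion,
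an inductive choice of subproducts, the Khintchine--Bonami inequality and a
study of the weak limits of $|\widehat{\xi_k}|^2$, with a separate argument
when the $\xi_k$ approach point masses. El Abdalaoui later gave shorter
proofs of special cases by the central limit theorem: in
\cite[Section~4]{A07} when $\sum_s\xi_k(s)^2\to0$, and in \cite{A15} for
uniform $\xi_k$ and unbounded cutting parameter. The latter also relies on a
theorem of El Abdalaoui and Nadkarni \cite{AN}, according to which the
partial products $\prod_{k<n}|P_k|$ converge in $L^1$ to $\sqrt g$. Here $g$
is the density of the absolutely continuous part of the Riesz product.

Our proof rests on two observations. First, a single integral shows that
$|P_k|\to1$ almost everywhere on $\{g>0\}$. This lets us work at one point
$z$ of the circle at a time. Second, shifting the second half of the random
sum $P_k(z)$ by one place merely rotates that half, as far as its law is
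concerned. If $|P_k(z)|$ were close to $1$, three rotations would give three
points near the unit circle. Since three points determine a circle, one of
the halves would typically be close to $0$, which is impossible because
their moduli are independent and identically distributed.

The link between an absolutely continuous component and the flatness of the
$P_k$ is not new. Convergence in measure on $\{g>0\}$ follows from
\cite{AN}; see also \cite[Proposition~2.6]{A07}. What we add is the
convergence of the whole sequence almost everywhere, with a direct proof. The
integral we use is of Hellinger type, in the tradition of Kakutani
\cite{Kakutani} and Brown--Moran \cite{BM}. Splitting the random sum into
independent parts is a form of decoupling, which is also present in
\cite{Bourgain}. None of these results is used below. Apart from basic
spectral theory and integration, we need only the Riemann--Lebesgue lemma and
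Kolmogorov's zero--one law.

We now fix the notation; see \cite{Nadkarni} for background. Let $\lambda$ be
the normalized Lebesgue measure on the unit circle $\T$. For an invertible
measure preserving transformation $T$ of a $\sigma$-finite space
$(X,\mathcal B,\nu)$, put $Uf=f\circ T^{-1}$. The spectral measure $\sigma_f$
of $f\in L^2(X)$ is defined by $\int z^n\,d\sigma_f=\langle U^nf,f\rangle$,
$n\in\Z$. For every polynomial $R$ we have $d\sigma_{R(U)f}=|R|^2d\sigma_f$.

\begin{defn}
$T$ has \emph{singular spectrum} if $\sigma_f\perp\lambda$ for all
$f\in L^2(X)$.
\end{defn}

The functions $f$ with $\sigma_f\perp\lambda$ always form a closed
$U$-invariant subspace.

\section{Rank One Transformations and Their Polynomials}

Start from the tower of height $h_0=1$ with base $B_0=[0,1)$. To pass from
the $k$th tower to the next, cut it into $p_k$ columns of equal width, put
$a_j^{(k)}\ge0$ spacers on the $j$th column, and stack the columns in order.
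We suppose throughout that $p_k\ge2$ for infinitely many $k$, so that the
heights $h_k$ tend to infinity. This defines a rank one transformation $T$.
The $k$th tower consists of the disjoint levels $T^jB_k$, $0\le j<h_k$, and
the indicators of the levels of all the towers span a dense subspace of
$L^2(X)$.

Put $s_{k,j}=jh_k+a_1^{(k)}+\dots+a_j^{(k)}$ for $0\le j<p_k$. Then
\begin{equation}\label{eq:base}
B_k=\bigsqcup_{j=0}^{p_k-1}T^{s_{k,j}}B_{k+1},\qquad s_{k,0}=0,\qquad
s_{k,j}-s_{k,j-1}\ge h_k .
\end{equation}
Let $\sigma_k$ be the spectral measure of $f_k=\chi_{B_k}/\sqrt{\nu(B_k)}$,
and write $\sigma=\sigma_0$. By \eqref{eq:base}, $f_k=P_k(U)f_{k+1}$, where
\[
P_k(z)=\frac1{\sqrt{p_k}}\sum_{j=0}^{p_k-1}z^{s_{k,j}}.
\]
Hence, for every $n$,
\begin{equation}\label{eq:fact}
d\sigma=\prod_{k<n}|P_k|^2\,d\sigma_n .
\end{equation}
The measure $\sigma$ is the generalized Riesz product of
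\cite{Bourgain,CN,KR}, but we need only \eqref{eq:fact} and the following
standard fact.

\begin{lem}\label{lem:norm}
Let $A\subset\{0,\dots,n-1\}$ and $P_A=\prod_{k\in A}P_k$. Then
\[
\int|P_A|^2\,d\lambda=\int|P_A|^2\,d\sigma_n=1 .
\]
\end{lem}

\begin{proof}
The sums $\sum_{k<n}s_{k,j_k}$, with $0\le j_k<p_k$, are the positions in the
$n$th tower of the levels that make up $B_0$. So they are distinct and lie in
$[0,h_n)$. Taking $j_k=0$ for $k\notin A$, we see that $P_A$ is $M^{-1/2}$
times a sum of $M=\prod_{k\in A}p_k$ distinct monomials of degree less than
$h_n$. Such monomials are orthonormal in $L^2(\lambda)$. They are also
orthonormal in $L^2(\sigma_n)$, because the levels of the $n$th tower are
disjoint.
\end{proof}

\section{The Generalized Ornstein Class}

Fix positive integers $p_k$ and $t_k$, nonnegative integers $x_{k,p_k}$, and
probability measures $\xi_k$ on $X_k=\Z\cap[-t_k/2,t_k/2]$. Let $x_{k,j}$,
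for $k\ge0$ and $1\le j<p_k$, be the coordinates on
\[
\Omega=\prod_{k\ge0}X_k^{p_k-1},\qquad
\Prob=\bigotimes_{k\ge0}\xi_k^{\otimes(p_k-1)},
\]
and put $x_{k,0}=0$. Each $\omega\in\Omega$ defines a rank one transformation
$T_\omega$ with spacers
\[
a_j^{(k)}=t_k+x_{k,j}-x_{k,j-1},\qquad 1\le j\le p_k .
\]
The heights satisfy $h_{k+1}=p_k(h_k+t_k)+x_{k,p_k}$, so they are not random.
With $N_k=h_k+t_k$, we have
\begin{equation}\label{eq:P}
P_k(z)=\frac1{\sqrt{p_k}}\sum_{j=0}^{p_k-1}z^{jN_k+x_{k,j}} .
\end{equation}

\begin{thm}[{\cite[Theorem 3.1]{EPP}}]\label{thm:main}
For any choice of $(p_k)$, $(t_k)$, $(x_{k,p_k})$ and $(\xi_k)$, the
transformation $T_\omega$ has singular spectrum for $\Prob$-almost every
$\omega$.
\end{thm}

In \cite{EPP} it is assumed that $\sum_k(t_k+x_{k,p_k}/p_k)/h_k<\infty$,
which makes $\nu$ finite. We do not need this. It does imply our convention
that $p_k\ge2$ infinitely often, since otherwise it would force the strictly
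increasing integers $h_k$ to be bounded.

The proof starts from a criterion valid for every rank one transformation.

\begin{prop}[Pointwise singularity criterion]\label{prop:crit}
If the set
\[
D=\{z\in\T:\ |P_k(z)|\to1\text{ as }k\to\infty\}
\]
has Lebesgue measure zero, then $T$ has singular spectrum.
\end{prop}

\begin{proof}
Let $g_n$ be the density of the absolutely continuous part of $\sigma_n$, and
$g=g_0$. By \eqref{eq:fact}, $g=g_n\prod_{k<n}|P_k|^2$ almost everywhere.
Each $P_k$ has only finitely many zeros. The function
\[
R_n=\prod_{k<n}\frac{1+|P_k|^2}2
=\frac1{2^n}\sum_{A\subset\{0,\dots,n-1\}}|P_A|^2
\]
has integral $1$ against both $\lambda$ and $\sigma_n$, by
Lemma~\ref{lem:norm}. Therefore
\[
\int\sqrt g\,\prod_{k<n}\frac{|P_k|+|P_k|^{-1}}2\,d\lambda
=\int\sqrt{g_n}\,R_n\,d\lambda
\le\int\frac{1+g_n}2\,R_n\,d\lambda\le1 .
\]
All the factors of the product on the left are at least $1$. By monotone
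convergence, the infinite product is finite almost everywhere on $\{g>0\}$.
Its factors then tend to $1$, which means that $|P_k|\to1$.

So if $\lambda(D)=0$, then $g=0$, and hence $g_n=0$ for every $n$, almost
everywhere. Thus all the $U^jf_n$ have singular spectral measures, and they
span a dense subspace.
\end{proof}

It remains to show that $\lambda(D)=0$ almost surely. The probabilistic step
is in the next section.

\section{Three Points on a Circle}

\begin{lem}\label{lem:three}
Fix $z\in\T$, and let $k\to\infty$ along a sequence on which $p_k\to\infty$.
If $|P_k(z)|\to1$ in probability, then $z^{2N_k}\to1$.
\end{lem}

\begin{proof}
We drop the index $k$, and write $w=z^N$ and $\tau_j=z^{x_j}$. Then
$P(z)=p^{-1/2}\sum_{j<p}w^j\tau_j$, where $w$ is not random and
$\tau_1,\dots,\tau_{p-1}$ are independent and identically distributed. Put
$m=\lfloor(p-3)/2\rfloor$ and
\[
Y=\frac1{\sqrt p}\sum_{j=1}^mw^j\tau_j,\qquad
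Z=\frac1{\sqrt p}\sum_{j=1}^mw^j\tau_{m+j}.
\]
These two variables are independent and have the same law. For $r=0,1,2$, the
variable $Y+w^{m+r}Z$ has the same law as
\[
\frac1{\sqrt p}\Bigl(\sum_{j=1}^{m}w^j\tau_j
+\sum_{j=m+r+1}^{2m+r}w^j\tau_j\Bigr).
\]
This is $P(z)$ with $p-2m\le4$ terms removed, so it is within $4/\sqrt p$ of
$P(z)$. Consequently
\[
L_r:=|Y+w^{m+r}Z|^2\longrightarrow1\quad\text{in probability},\qquad r=0,1,2.
\]

With $\zeta=w^m\overline YZ$, we have
$L_r=|Y|^2+|Z|^2+w^r\zeta+\overline w^{\,r}\overline\zeta$, whence
\[
(L_2-L_1)-\overline w\,(L_1-L_0)=(w-1)(w-\overline w)\,\zeta .
\]
The left side tends to $0$ in probability. Since
$|w-\overline w|=|w^2-1|\le2|w-1|$, it follows that
\begin{equation}\label{eq:small}
|w^2-1|^2\,|YZ|\longrightarrow0\quad\text{in probability}.
\end{equation}

On the other hand $|Y|+|Z|\ge\sqrt{L_0}$, so
\[
2\,\Prob\bigl(|Y|>\tfrac13\bigr)\ge
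\Prob\bigl(\sqrt{L_0}>\tfrac23\bigr)\longrightarrow1 .
\]
Thus eventually $\Prob(|Y|>\frac13)\ge\frac13$, and by independence
$\Prob(|YZ|>\frac19)\ge\frac19$. Together with \eqref{eq:small}, this gives
$w^2\to1$.
\end{proof}

\section{On the Constructions for Which $\sup p_k=\infty$}

\begin{proof}[Proof of Theorem \ref{thm:main} when $(p_k)$ is unbounded]
Choose a sequence of indices along which $p_k\to\infty$. For fixed $z$, the
variables $P_k(z)$, $k\ge0$, are independent by \eqref{eq:P}. By the
zero--one law, the event $\{|P_k(z)|\to1\}$ has probability $0$ or $1$. Let
$E$ be the set of $z$ for which it has probability $1$. By Fubini's theorem,
$E$ is measurable and $\int\lambda(D)\,d\Prob=\lambda(E)$.

By Lemma~\ref{lem:three}, $z^{2N_k}\to1$ on $E$ along the chosen sequence.
Bounded convergence and the Riemann--Lebesgue lemma give
\[
\lambda(E)=\lim\int_Ez^{2N_k}\,d\lambda=0 .
\]
So $\lambda(D)=0$ almost surely, and Proposition~\ref{prop:crit} applies.
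\end{proof}

\section{On the Constructions for Which $\sup p_k<\infty$}

Here the conclusion holds for every $\omega$. This is a special case of a
theorem of Klemes and Reinhold \cite{KR}. With Proposition~\ref{prop:crit},
it follows from the classical Cantor--Lebesgue argument.

\begin{proof}[Proof of Theorem \ref{thm:main} when $(p_k)$ is bounded]
Fix $\omega$, and let $k\to\infty$ along a sequence on which $p_k$ has a
constant value $p\ge2$. With $d_k=s_{k,p-1}$,
\[
z^{d_k}\bigl(|P_k(z)|^2-1\bigr)
=\frac1p\sum_{i\ne j}z^{\,s_{k,i}+(d_k-s_{k,j})}.
\]
The exponent is $0$ for $(i,j)=(0,p-1)$. By \eqref{eq:base}, it is at least
$h_k$ for all the other pairs. Integrate over $D$. The left side tends to $0$
by bounded convergence, since $|P_k|^2\le p$. The right side tends to
$\lambda(D)/p$ by the Riemann--Lebesgue lemma. Hence $\lambda(D)=0$, and
Proposition~\ref{prop:crit} completes the proof.
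\end{proof}

\begin{rem}
Rudolph's construction \cite{Rudolph} belongs to the generalized Ornstein
class, as observed at the end of \cite{EPP}, so it is covered as well.
\end{rem}

\end{document}
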